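\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amsmath,amssymb,mathrsfs,enumitem}
\usepackage[left=2.3cm, right=2.3cm]{geometry}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{Rk}{Remark}
\newtheorem{ex}{Example}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\FT}{FT}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Swan}{Swan}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Ql}{\overline{\mathbf{Q}}_{\ell}}
\newcommand{\LL}{\mathscr{L}}
\newcommand{\HH}{\mathscr{H}}

\begin{document}

\title[Vanishing of the $A$-number]{On the vanishing of the $A$-number of a variety\\ and its number of points modulo one prime}
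\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a closed subscheme of $\A^n_{\Z}$ with $X_{\CC}$ smooth and connected, and let $f$ be a polynomial.
Katz's $A$-number counts the Frobenius eigenvalues in the sum $\sum_{x\in X(\F_q)}\psi(f(x)+h\cdot x)$ for generic $h$.
We show that it is at most the number of complex critical points of $f+h\cdot x$ at every prime where $X$ is a flat local complete intersection, bad and wild primes included, and that equality holds at almost all primes.
Thus the $A$-number vanishes at almost all primes exactly when the graph of $f$ is dual defective. In that case all the sums are divisible by $q$, and so is the number of points $N_X(q)$.
In particular, in any dimension, a single such $q$ with $q\nmid N_X(q)$ forces the $A$-number to be non-zero at almost all primes.
We also extend the refined stratification theorem of Fouvry and Katz to every irreducible variety, singular or not, whose closure is not covered by lines.
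\end{abstract}

\maketitle

\section*{Introduction}

Let $X$ be a closed subscheme of $\A^n_{\Z}$ such that $X_{\CC}$ is smooth and connected of dimension $d\geq1$, and let $f\in\Z[x_1,\dots,x_n]$.
For a field $k$ with $q$ elements, a non-trivial additive character $\psi$ of $k$ and $h\in k^n$, put
$$N_X(q)=\lvert X(k)\rvert,\qquad S(k,\psi,h)=\sum_{x\in X(k)}\psi(f(x)+h\cdot x).$$
In large characteristic, and for $h$ outside a hypersurface, this sum is up to sign a sum of a fixed number of Weil numbers of modulus $q^{d/2}$ (\cite{KL}).
That number is the \emph{$A$-number} $A(X,f,k,\psi)$ of \cite{KaPES,FK}.
If it is non-zero, Fouvry and Katz \cite[Cor. 4.5]{FK} prove more: square-root cancellation can fail only in codimension at least $2$.
One would therefore like to know for which $(X,f)$ it vanishes.

Fouvry and Katz \cite[Th. 8.1]{FK} show that it does not vanish if $p\nmid N_X(p)$ for infinitely many primes $p$.
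Devin \cite{Devin} shows that one such prime is enough when $d\leq 2$, or when $d=3$ and a smooth projective model has $b_3=0$.
Her prime has to lie outside a finite set which is not explicit in general.
She also gives examples showing that these conditions are not necessary.

In this paper we determine exactly when the $A$-number vanishes, in every dimension, and we show that one prime is always enough, even a prime of bad reduction.
The answer involves two invariants of $X_{\CC}$:
\begin{itemize}
\item $c=c(X,f)$ is the number of critical points of $f+h\cdot x$ on $X(\CC)$, for general $h\in\CC^n$;
\item the \emph{defect} $\delta=\delta(X,f)$ is the codimension of the set of $h\in\CC^n$ for which there is a critical point.
\end{itemize}
We call a prime $p$ \emph{admissible} if $X\otimes\Z_p$ is a flat local complete intersection over $\Z_p$.
Every prime at which $X$ is smooth is admissible.
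If $X$ is a hypersurface whose equation has coprime coefficients, then \emph{all} primes are admissible.
The reduction may be singular or non-reduced, and nothing is asked of it at infinity.
The $A$-number makes sense at every admissible prime (see section \ref{Sec_main}).

Our main result is the following.

\begin{theo}\label{Main}
Let $X$ and $f$ be as above.
\begin{enumerate}[label=(\roman*)]
\item\label{it_ineq} If the characteristic of $k$ is admissible, then $A(X,f,k,\psi)\leq c$ for every $\psi$.
\item\label{it_eq} Outside finitely many characteristics, $A(X,f,k,\psi)=c$ for all $k$ and $\psi$.
\item\label{it_geom} One has $c=0$ if and only if $\delta>0$. The integer $\delta$ is the dual defect of the projective closure of the graph of $f$. Through a general point of $X_{\CC}$ there passes an affine subspace of dimension $\delta$, contained in $X_{\CC}$, on which $f$ has degree at most $1$.
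\item\label{it_div} If the characteristic of $k$ is admissible, then $q^{\delta}$ divides $N_X(q)$ and every algebraic integer $S(k,\psi,h)$. Moreover there is a closed subset of $\A^n_k$, of codimension at least $\delta$, outside which $S(E,\psi\circ\tr_{E/k},h)=0$ for all finite extensions $E/k$.
\end{enumerate}
\end{theo}

So the $A$-number is zero at almost all primes if and only if it is zero at all admissible primes, and this happens if and only if $\delta>0$.
The last condition is the vanishing of a Hessian determinant (Lemma \ref{Lm_linear}).
For surfaces it means that the graph of $f$ is a cylinder (Proposition \ref{Prop_cylinder}).
Part \ref{it_div} is a congruence of Chevalley--Warning--Ax type in which degrees play no role.
Together with \ref{it_eq} and \ref{it_geom}, it gives the following criterion.

\begin{cor}\label{OnePrime}
Let $X$ be as above, of any dimension.
Suppose that $q_0\nmid N_X(q_0)$ for one power $q_0$ of one admissible prime.
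Then for every $f$ one has $A(X,f,k,\psi)\geq1$ for all $k$ and $\psi$, outside finitely many characteristics.
\end{cor}

For surfaces the same hypothesis also implies that the primes $p\nmid N_X(p)$ have positive lower density (Theorem \ref{Th_density}).
We do not prove this in higher dimension. Corollary \ref{OnePrime} is obtained without producing any second prime.

Let us say where the ingredients come from.
Part \ref{it_eq} is close to known results.
Katz computes such ranks in large characteristic by means of Euler characteristics \cite{KaES,KaPES}, Seade, Tib\u{a}r and Verjovsky \cite{STV} express $c$ as an Euler characteristic, and the link between Fourier transforms and conormal varieties goes back to Brylinski \cite{Bry}.
Part \ref{it_geom} is classical projective duality.
The main new point is that \ref{it_ineq} and \ref{it_div} hold at every admissible prime, where the comparison theorems used in \cite{FK,Devin} are not available.
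We deform the Artin--Schreier sheaf to a Kummer sheaf in characteristic $0$, as in \cite{SOS}, and apply Gabber's affine Lefschetz theorem over a discrete valuation ring.
In equal characteristic, Wan and Zhang \cite{WZ} use a similar semicontinuity argument, together with hyperplane sections, to bound Betti numbers in terms of degrees.

Our second result concerns the estimate for which the $A$-number is needed.
It turns out that $X$ need be neither smooth nor closed.
For singular $X$ we compute $c$ and $\delta$ on the smooth locus of the reduced variety $X_{\CC}$.

\begin{theo}\label{Strat}
Let $X$ be a locally closed subscheme of $\A^n_{\Z}$ with $X_{\CC}$ irreducible of dimension $d\geq1$, and let $f\in\Z[x_1,\dots,x_n]$.
Suppose $\delta(X,f)=0$. This holds for every $f$ if the closure of $X_{\CC}$ is not covered by lines.
Then there are constants $N,C\geq 1$ and closed subschemes $X_2\supset X_3\supset\dots\supset X_{n+1}=\emptyset$ of $\A^n_{\Z[1/N]}$, with $X_j$ of relative dimension at most $n-j$, such that
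$$\lvert S(k,\psi,h)\rvert\leq C\,q^{(d+j-2)/2}$$
for every $k$ of characteristic prime to $N$, every $\psi$, every $j\geq2$ and every $h\in k^n-X_j(k)$.

Conversely, if $X$ is closed and $X_{\CC}$ is smooth, this conclusion implies $\delta(X,f)=0$.
\end{theo}

For arbitrary locally closed $X$, the general theorem \cite[Th. 1.1]{FK} has the exponent $(d+j-1)/2$.
See \cite{BKW} for a survey and for uniform versions, and \cite[App. A]{BBGW} for a construction of strata by singular supports in the case of homogeneous hypersurfaces.
Theorem \ref{Strat} is proved in section \ref{Sec_strat}. Section \ref{Sec_ex} contains examples.

\bigskip

\noindent\emph{Notations.}
Sheaves are $\Ql$-sheaves, with $\ell$ invertible on the base. In statements about almost all characteristics, $\ell$ is fixed.
We write $\LL_\psi(g)$ for the Artin--Schreier sheaf of a function $g$, and $\HH^i$ for cohomology sheaves.
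The graph $\{(f(x),x),\ x\in X\}\subset\A^{n+1}$ is denoted by $\Gamma$. A linear form $\xi=(t,h)$ restricts on it to $tf+h\cdot x$.
``General'' means ``in a suitable dense Zariski open set''.

\section{Critical points of linear forms}\label{Sec_crit}

In this section we work over $\CC$.
Let $X\subset\A^n$ be smooth, irreducible and locally closed, of dimension $d$.
Let $T\subset X\times\A^n$ be the scheme of pairs $(x,h)$ such that $x$ is a critical point of $f+h\cdot x$ on $X$.
It is an affine bundle of rank $n-d$ over $X$, hence smooth and irreducible of dimension $n$.
Let $\pi:T\to\A^n$ be the second projection and $Z$ the closure of its image, so that $\dim Z=n-\delta$.
The next lemma is classical (it is the biduality theorem, with Katz's formula for the defect; see \cite{Tev}). We recall the short proof.

\begin{lem}\label{Lm_linear}
The defect $\delta$ is the corank of the Hessian of $f+h\cdot x$ on $X$ at $x$, for general $(x,h)\in T$, and $c>0$ if and only if $\delta=0$.
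For general $(x,h)\in T$ there is an affine subspace $L\ni x$ of dimension $\delta$, contained in the closure of $X$, such that $f+h\cdot x$ is constant on $L$ and critical at every point of $L\cap X$.
The dual variety of the closure of $\Gamma$ in $\PP^{n+1}$ has codimension $\delta+1$.
\end{lem}

\begin{proof}
The kernel of $d\pi$ at $(x,h)$ is the kernel of the Hessian, and $d\pi$ has generic rank $n-\delta$.
If $\delta=0$ then $\pi$ is generically finite \'etale of degree $c\geq1$. Otherwise $c=0$.

Near a general point of $T$, the map $\pi$ is a submersion with connected fibres onto a complex submanifold $Z'$ of dimension $n-\delta$.
The function $\varphi=f(x)+h\cdot x$ satisfies $d\varphi=x\cdot dh$ on $T$, since $df+h\cdot dx$ vanishes there.
So locally $\varphi=\Phi\circ\pi$ with $\Phi$ holomorphic on $Z'$, and every point $x$ of the local fibre over $h$ satisfies
$$x\cdot v=d\Phi_h(v)\qquad\text{for all }v\in T_hZ'.$$
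These equations define an affine subspace $L$ of dimension $\delta$.
The local fibre also has dimension $\delta$, so it is open in $L$. The assertions on $L$ follow by taking Zariski closures.
Finally, the dual variety is the closure of the image of $(\pi,\varphi)$, which has dimension $n-\delta$ because $\varphi$ locally factors through $\pi$.
\end{proof}

Now let $Y\subset\A^m$ be smooth, closed and of pure dimension $d$.
Let $c(Y)$ be the number of critical points of a general linear form on $Y$. If $d=0$ this is the number of points of $Y$.
By \cite{STV} (see also \cite[Cor. 1.2]{MRWW}), for a general affine hyperplane $H$ one has
\begin{equation}\label{eq_STV}
c(Y)=(-1)^d\chi(Y-Y\cap H).
\end{equation}
For $j\geq0$ put $c_j(Y)=c(Y\cap H_1\cap\dots\cap H_j)$, where the $H_i$ are general affine hyperplanes.
These are the sectional degrees of \cite{MRWW}. They vanish for $j>d$.
If $X$ is closed, then $c_0(\Gamma)=c(X,f)$.

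\begin{lem}\label{Lm_slices}
If $X$ is closed, then $c_j(\Gamma)=0$ for $j<\delta$.
\end{lem}

\begin{proof}
The conormal bundle of $\Gamma$ is irreducible, and the pairs with $t\neq0$ are dense in it.
Hence the linear forms with a critical point on $\Gamma$ lie in the closure $Z^*$ of the cone over $\{1\}\times Z$, which has codimension $\delta$.
Cut $\Gamma$ transversally by hyperplanes with linear parts $\xi_1,\dots,\xi_j$.
A form with a critical point on this section lies in $Z^*+\CC\xi_1+\dots+\CC\xi_j$, and that set is not dense if $j<\delta$.
\end{proof}

\begin{lem}\label{Lm_Kummer}
Let $Y\subset\A^m$ be smooth, closed and of pure dimension $d$.
Let $\xi$ be a general linear form, $u=1+\xi$ and $Y'=\{y\in Y,\ u(y)\neq0\}$.
For every non-trivial local system $\mathscr K$ of rank one on $\CC^\times$, the space $H^i_c(Y',u^*\mathscr K)$ is zero for $i\neq d$ and has dimension $c(Y)$ for $i=d$.
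\end{lem}

\begin{proof}
The vanishing for $i<d$ holds because $Y'$ is smooth and affine.
By \eqref{eq_STV} it remains to prove the vanishing for $i>d$.

Choose a Whitney stratification of the closure $\overline Y\subset\PP^m$ for which $Y$ is a union of strata.
We may assume that the projective hyperplane $H$ defined by $u$ is transverse to all strata.
Let $\mathscr F$ be the extension by zero of $u^*\mathscr K$ to the affine space $\PP^m-H$.

By Thom's isotopy lemma, each point of $\overline Y\cap H$ has a basis of neighbourhoods in $\overline Y$ of the form $W\times\Delta$, compatibly with the strata, where $\Delta$ is a disc and $H$ corresponds to $W\times\{0\}$.
On $W\times(\Delta-\{0\})$ the sheaf $\mathscr F$ is the external product of a sheaf on $W$ and of a non-trivial local system of rank one on the punctured disc.
It therefore has no cohomology there.
Thus the extension of $\mathscr F$ by zero across $H$ equals its derived direct image, and
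$$H^i_c(Y',u^*\mathscr K)=H^i_c(\PP^m-H,\mathscr F)=H^i(\PP^m-H,\mathscr F).$$
The last group vanishes for $i>d$ by Artin's theorem, since $\mathscr F$ is supported on an affine variety of dimension $d$.
\end{proof}

\section{Proof of the main result}\label{Sec_main}

Let $\FT_\psi$ be the Fourier transform on $\A^n_k$.
It is an equivalence of derived categories, it is exact for the perverse $t$-structure, and it raises weights by $n$ (\cite[\S2]{KL}, \cite[\S1]{Lau}).
If $\iota:X_k\to\A^n_k$ is an immersion, then
\begin{equation}\label{eq_stalk}
\HH^{i}\big(\FT_\psi(\iota_!\LL_\psi(f)[d])\big)_h=H^{i+n+d}_c\big(X_{\bar k},\LL_\psi(f+h\cdot x)\big).
\end{equation}
Suppose that $X$ is as in Theorem \ref{Main} and that the characteristic is admissible.
Then $X_k$ is a local complete intersection of pure dimension $d$, so $\iota_!\LL_\psi(f)[d]$ is perverse (\cite[Lem. III.6.5]{KW}).
Hence for general $h$ the cohomology in \eqref{eq_stalk} is concentrated in $H^d_c$.
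Its dimension is by definition $A(X,f,k,\psi)$.

Our main tool bounds the Betti numbers of all the sums, at every admissible prime.

\begin{theo}\label{Key}
Let $X$ and $f$ be as in Theorem \ref{Main}, and let $k$ have admissible characteristic.
For every $\psi$ and every $(t,h)\in\bar k^{\,n+1}$, the space $H^i_c(X_{\bar k},\LL_\psi(tf+h\cdot x))$ is zero for $i<d$, and has dimension at most $c_{i-d}(\Gamma_{\CC})$ for $i\geq d$.
\end{theo}

We state the opposite inequality in the generality needed in section \ref{Sec_strat}.

\begin{prop}\label{Lower}
Let $\iota:X\to\A^n_{\Z}$ be an immersion, with $X$ affine and $X_{\CC}$ smooth and irreducible of dimension $d\geq1$.
Outside finitely many characteristics, the perverse sheaf $\FT_\psi(\iota_{!*}\LL_\psi(f)[d])$ has generic rank at least $c(X,f)$, for all $k$ and $\psi$.
\end{prop}

\subsection{Proof of Theorem \ref{Main}}

We first deduce the main result from these two statements.

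\begin{proof}[Proof of Theorem \ref{Main}]
Part \ref{it_ineq} is the case $i=d$, $t=1$ of Theorem \ref{Key}.
For a closed immersion $\iota_{!*}=\iota_!$, so Proposition \ref{Lower} gives \ref{it_eq}.
Part \ref{it_geom} is Lemma \ref{Lm_linear}.

By Theorem \ref{Key} and Lemma \ref{Lm_slices}, one has
\begin{equation}\label{eq_vanish}
H^i_c(X_{\bar k},\LL_\psi(tf+h\cdot x))=0\qquad\text{for all $(t,h)$ and all }i<d+\delta.
\end{equation}
On $H^i_c$ of a scheme of dimension $d$ over $k$, with $i\geq d$, the eigenvalues of Frobenius are algebraic integers divisible by $q^{i-d}$ (Deligne, \cite[XXI, 5.2.2]{SGA7}).
We apply this to $X_k$ and to its Artin--Schreier covers.
By the trace formula, $q^\delta$ divides $N_X(q)$ (take $(t,h)=0$) and $S(k,\psi,h)$ (take $t=1$).

Finally, suppose that the support of the perverse sheaf in \eqref{eq_stalk} has a component of dimension $e$.
Then $\HH^{-e}$ is non-zero at a general point of that component, so \eqref{eq_vanish} gives $n-e\geq\delta$.
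The sums vanish outside the support.
\end{proof}

\begin{proof}[Proof of Corollary \ref{OnePrime}]
By \ref{it_div}, $\delta(X,f)=0$ for every $f$. Now apply \ref{it_geom} and \ref{it_eq}.
\end{proof}

\begin{Rk}
The argument is quantitative. For every admissible $p$ and every $f$, the number $c(X,f)$ is at least the number of reciprocal zeros and poles of the zeta function of $X_{\F_p}$ which are not divisible by $p$.
\end{Rk}

\subsection{Proof of Theorem \ref{Key}}

Let $p$ be a prime, $\zeta$ a primitive $p$-th root of unity, and $R=W(\overline\F_p)[\zeta]$.
This is a complete discrete valuation ring with uniformizer $\lambda=\zeta-1$.
Fix an embedding of $R$ in $\CC$.
For an $R$-scheme $Y$ we write $Y_s$ for the special fibre and $Y_{\CC}$ for the geometric generic fibre.
Every residue class modulo $\lambda$ in $R^m$ is a product of infinite sets, so it is Zariski dense in $\CC^m$.
Hence any vector over $\overline\F_p$, however special, has a \emph{general} lift to $R$.

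\begin{lem}\label{Lm_semicont}
Let $Y$ be an affine $R$-scheme of finite type which is a flat local complete intersection of pure relative dimension $d$. Let $\LL$ be a lisse sheaf on $Y$ with finite monodromy.
Then $H^i_c(Y_s,\LL)=0$ for $i<d$, and the specialization map $H^d_c(Y_s,\LL)\to H^d_c(Y_{\CC},\LL)$ is injective.
\end{lem}

\begin{proof}
We use two facts about the perverse $t$-structure on schemes of finite type over $R$ (\cite[\S2]{Ill}; see also \cite[XV]{ILO}).
The complex $\LL[d+1]$ is perverse, because $Y$ is a local complete intersection. For an affine morphism $g$, the functor $Rg_!$ is left $t$-exact, by Gabber's theorem.

Let $g:Y\to\Spec R$ be the structure map and $K=Rg_!\LL$, so that $K[d+1]\in{}^pD^{\geq0}(\Spec R)$.
This means that the geometric generic stalk $K_{\bar\eta}$ lies in degrees $\geq d$, and that the local cohomology $R\Gamma_s(K)$ lies in degrees $\geq d+1$.
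Consider the triangle
$$R\Gamma_s(K)\longrightarrow K_s\longrightarrow R\Gamma(\eta,K).$$
Its third term lies in degrees $\geq d$, and its $H^d$ is the space of inertia invariants of $H^d(K_{\bar\eta})$.
Both assertions follow, since $K_s=R\Gamma_c(Y_s,\LL)$ and $K_{\bar\eta}=R\Gamma_c(Y_{\CC},\LL)$.
\end{proof}

Let $\psi_0$ be a non-trivial character of $\F_p$. The next lemma is the standard deformation from Artin--Schreier to Kummer theory \cite{SOS}.

\begin{lem}\label{Lm_lift}
Let $g$ be a function on an $R$-scheme $Y$, and let $Y'\subset Y$ be the open set where $u=1+\lambda^pg$ is invertible. Note that $Y'_s=Y_s$.
There is a lisse sheaf of rank one on $Y'$, with finite monodromy, which restricts to $\LL_{\psi_0}(g)$ on $Y_s$ and to $u^*\mathscr K$ on $Y'_{\CC}$, where $\mathscr K$ is a Kummer sheaf of order $p$.
\end{lem}

\begin{proof}
The polynomial $P(z)=((1+\lambda z)^p-1)/\lambda^p$ is monic with coefficients in $R$.
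It reduces to $z^p-z$, because $p/\lambda^{p-1}\equiv-1$ modulo $\lambda$.
On the cover $P(z)=g$ of $Y'$ one has $(1+\lambda z)^p=u$.
So $P'(z)=p\lambda^{1-p}(1+\lambda z)^{p-1}$ is invertible, and the cover is finite \'etale.
The automorphism $z\mapsto\zeta z+1$ multiplies $1+\lambda z$ by $\zeta$, and it reduces to $z\mapsto z+1$.
The cover is therefore a $\Z/p\Z$-torsor, whose two fibres are the Artin--Schreier torsor of $g$ and the Kummer torsor of $u$.
Push it out by the character used to define $\LL_{\psi_0}$.
\end{proof}

We also need the following form of the weak Lefschetz theorem, due to Deligne.

\begin{lem}\label{Lm_Gysin}
Let $V\subset\A^m$ be a closed subscheme of dimension at most $d$ over $\overline\F_p$, and let $\LL$ be a lisse sheaf on $V$.
For a general hyperplane $H$ and for $i>d$, the space $H^i_c(V,\LL)$ is a quotient of $H^{i-2}_c(V\cap H,\LL)(-1)$.
\end{lem}

\begin{proof}
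Let $\mathscr F$ be the extension of $\LL$ by zero to $\PP^m$, and let $\nu:H\to\PP^m$ be the inclusion of the projective hyperplane.
The universal hyperplane is a smooth divisor, relative to $\PP^m$, in $\PP^m\times\check\PP^m$.
Relative purity and generic base change over $\check\PP^m$ (\cite[Th. finitude, 1.9]{SGA45}, \cite[\S3]{KL}) thus give $\nu^!\mathscr F\simeq\nu^*\mathscr F(-1)[-2]$ for general $H$.
We obtain an exact sequence
$$H^{i-2}_c(V\cap H,\LL)(-1)\longrightarrow H^i_c(V,\LL)\longrightarrow H^i(\PP^m-H,\mathscr F),$$
whose last term vanishes for $i>d$ by Artin's theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Key}]
Write $\psi(x)=\psi_0(\tr_{k/\F_p}(ax))$ with $a\in k^\times$, so that $\LL_\psi(g)\simeq\LL_{\psi_0}(ag)$.
It is enough to prove the following statement, and to apply it to $Y=\Gamma\otimes R$.

\smallskip
\emph{Let $Y\subset\A^m_R$ be a closed subscheme which is a flat local complete intersection of pure relative dimension $d\geq0$, with $Y_{\CC}$ smooth. For every linear form $\xi$ over $\overline\F_p$, the space $H^{d+j}_c(Y_s,\LL_{\psi_0}(\xi))$ is zero for $j<0$, and has dimension at most $c_j(Y_{\CC})$ for $j\geq0$.}
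\smallskip

Choose a lift $\tilde\xi$ of $\xi$ to $R$ such that $\lambda^p\tilde\xi$ is general in the sense of Lemma \ref{Lm_Kummer}.
Apply Lemma \ref{Lm_lift} with $g=\tilde\xi$.
The open set $Y'$ is again affine, so Lemma \ref{Lm_semicont} applies to it.
It gives the vanishing for $j<0$ and an injection
$$H^d_c(Y_s,\LL_{\psi_0}(\xi))\hookrightarrow H^d_c(Y'_{\CC},u^*\mathscr K).$$
By Lemma \ref{Lm_Kummer} and the comparison with singular cohomology, the target has dimension $c(Y_{\CC})$. This is the case $j=0$.

We continue by induction on $j\geq1$. For $d=0$ there is nothing to prove, so let $d\geq 1$.
Choose an affine hyperplane $H$ over $\overline\F_p$ which satisfies Lemma \ref{Lm_Gysin} and contains no irreducible component of $Y_s$.
Choose a lift $\tilde H$ to $R$ so general that it is transverse to $Y_{\CC}$ and that $c_{j-1}(Y_{\CC}\cap\tilde H)=c_j(Y_{\CC})$.
The fibres of $Y$ are Cohen--Macaulay, so the equation of $\tilde H$ is a non-zero-divisor on each of them.
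Hence $Y\cap\tilde H$ is a flat local complete intersection of relative dimension $d-1$, with smooth generic fibre. Therefore
$$\dim H^{d+j}_c(Y_s,\LL_{\psi_0}(\xi))\leq\dim H_c^{(d-1)+(j-1)}(Y_s\cap H,\LL_{\psi_0}(\xi))\leq c_{j-1}(Y_{\CC}\cap\tilde H)=c_j(Y_{\CC}).\qedhere$$
\end{proof}

\subsection{Proof of Proposition \ref{Lower}}

We use the uniformity theorem of Katz and Laumon (\cite[\S4]{KL}; see also \cite[\S2]{FK}) in the following form. The case of general $f$ follows from the case $f=0$, applied to the graph.

\begin{theo}[Katz--Laumon]\label{Th_KL}
Let $\iota:V\to\A^m_{\Z}$ be an immersion and let $f$ be a polynomial with integer coefficients.
There are constants $N,C\geq1$ and a finite partition of $\A^m_{\Z[1/N]}$ into locally closed subschemes with the following property.
For every $k$ of characteristic prime to $N$ and every $\psi$, the cohomology sheaves of $\FT_\psi(\iota_!\LL_\psi(f))$ are lisse on each piece, and the sum of their ranks is at most $C$.
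\end{theo}

\begin{proof}[Proof of Proposition \ref{Lower}]
We may assume $c>0$.
The construction of $\pi:T\to\A^n$ makes sense wherever $X$ is smooth over $\Z$, and $\pi$ is finite \'etale of degree $c$ over a dense open subset of $\A^n_{\Z}$.
After discarding finitely many characteristics, including $2$, we may thus assume that $X_k$ is smooth and that $f+h\cdot x$ has $c$ non-degenerate critical points on $X_{\bar k}$ for general $h$.
We now work over $\bar k$.

Let $\gamma:\Gamma\to\A^{n+1}$ be the inclusion. It is an affine immersion, so $P=\gamma_!\Ql[d]$ is perverse and $I=\gamma_{!*}\Ql[d]$ is a quotient of $P$.
By Theorem \ref{Th_KL}, in large characteristic there is a dense open set $U\subset\A^{n+1}$, independent of the finite field and of the character, on which $\FT_\psi(P)$ is a shifted lisse sheaf.
Replacing $\psi$ by $x\mapsto\psi(\tr_{E/k}(ax))$, with $a\in E^\times$, pulls the Fourier transform back by the homothety of ratio $a$.
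So we may enlarge $U$ and assume that it is stable under homotheties.
On $U$ the quotient $\FT_\psi(I)$ is also a shifted lisse sheaf. Let $r$ be its rank.
The set $U$ meets the hyperplane $t=1$, and the restriction of $\FT_\psi(I)$ to that hyperplane is a shift of $\FT_\psi(\iota_{!*}\LL_\psi(f)[d])$.
It therefore suffices to show that $r\geq c$.

Choose $\xi=(1,h)\in U$ with $c$ non-degenerate critical points on $\Gamma$, and put $M=R\xi_!I$, a complex on $\A^1$.
Its Fourier transform is the restriction of $\FT_\psi(I)[-n]$ to the line spanned by $\xi$.
Away from $0$ this is a lisse sheaf of rank $r$, placed in degree $-1$.
So for $i\neq0$ the Fourier transform of ${}^p\HH^i(M)$ is supported at $0$, which means that ${}^p\HH^i(M)$ is constant.
Hence $M_0={}^p\HH^0(M)$ has the same vanishing cycles $\phi_a$ as $M$ at every $a\in\A^1$, and $\FT_\psi(M_0)$ has generic rank $r$.

Let $\rho$ be the generic rank of $M_0$. For general $t$, the Grothendieck--Ogg--Shafarevich formula gives
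$$r=\chi_c(\A^1,M_0\otimes\LL_\psi(tx))=\sum_{a\in\A^1}\big(\dim\phi_a(M_0)+\Swan\phi_a(M_0)\big)+\Swan_\infty(M_0\otimes\LL_\psi(tx))-\rho$$
(compare \cite[2.3.1]{Lau}).
For general $t$ all breaks of $M_0\otimes\LL_\psi(tx)$ at infinity are at least $1$. Thus $r\geq\sum_a\dim\phi_a(M)$.

To compute $\phi_a(M)$, compactify $\xi$ to a proper map to $\A^1$ and extend $I$ by zero.
Then $\phi_a(M)$ is the cohomology of the fibre over $a$, with coefficients in the complex of vanishing cycles.
Near a non-degenerate critical point, $I$ is a shifted constant sheaf on a smooth variety, and $\xi$ is smooth away from that point.
So the point is isolated in the support of the complex of vanishing cycles, and it contributes a direct summand of dimension $1$ (\cite[XV, 2.2]{SGA7}), whatever happens at the boundary.
Hence $\sum_a\dim\phi_a(M)\geq c$.
\end{proof}

\section{The case of surfaces}\label{Sec_surf}

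In this section $X$ is as in Theorem \ref{Main} and $d=2$.
The classical theory of developable surfaces makes the condition $\delta>0$ completely explicit.

\begin{prop}\label{Prop_cylinder}
The $A$-number of $(X,f)$ vanishes at almost all primes if and only if there are $v\in\CC^n-\{0\}$ and $\alpha\in\CC$ such that $x+tv\in X(\CC)$ and $f(x+tv)=f(x)+\alpha t$, for all $x\in X(\CC)$ and $t\in\CC$.
\end{prop}

\begin{proof}
If $v$ and $\alpha$ exist, then $Z$ lies in the hyperplane $h\cdot v=-\alpha$, so $\delta>0$.

Conversely, suppose $\delta>0$. We must show that $\Gamma=\Gamma_{\CC}$ is stable under translations in some direction, and we may assume that $\Gamma$ is not a plane.
Then $\delta=1$ by Lemma \ref{Lm_linear}.
A smooth cone is a plane, so only finitely many lines of $\Gamma$ pass through any given point.
At a general point, a general conormal vector is critical along one of these lines, again by Lemma \ref{Lm_linear}.
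Being critical along a given line is a linear condition, so one line works for all conormal vectors.
Thus $\Gamma$ is swept out by a family of lines $a(s)+\CC w(s)$, along each of which the tangent plane $\Pi(s)$ is constant.
This plane contains $w$, $w'$ and $a'$.

Suppose that the direction of $w$ is not constant. Then $w$ and $w'$ span $\Pi$ for general $s$, so $a'=\beta_1w+\beta_2w'$.
The curve $e=a-\beta_2w$ lies on $\Gamma$ and satisfies $e'\in\CC w$.
It is not constant, because $\Gamma$ is not a cone. So the lines are $e+\CC e'$, and $e',e''$ span $\Pi$.
For $G$ in the ideal of $\Gamma$ we get $dG_{e+te'}(e'')=0$ for all $s$ and $t$.
Differentiate this in $s$ and in $t$, set $t=0$ and subtract. The result is $dG_e(e''')=0$.
As $\Gamma$ is smooth at $e$, it follows that $e'''\in\CC e'+\CC e''$.
So $e$ is a plane curve and $\Gamma$ is a plane, a contradiction.
\end{proof}

Lemma \ref{Lm_semicont} also shows that, for these surfaces, Devin's density theorem holds with an arbitrary admissible prime. The use of the Chebotarev theorem below follows \cite[Prop. 2.7.1]{Ogus} and \cite{Devin}.

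\begin{theo}\label{Th_density}
Suppose that $q_0\nmid N_X(q_0)$ for one power $q_0$ of one admissible prime $p_0$.
Then the set of primes $p$ with $p\nmid N_X(p)$ has positive lower density.
\end{theo}

\begin{proof}
Let $b=\dim H^2_c(X(\CC),\Q)$. Choose a prime $\ell>2b$ different from $p_0$, and put $V=H^2_c(X_{\overline\Q},\Q_\ell)$.
For large $p$ let $t_p$ be the trace of the geometric Frobenius on $V$.
The group $H^1(X_{\overline\Q},\Q_\ell)$ is an extension of $W\otimes\Q_\ell(-1)$ by the $H^1$ of a smooth compactification, where $W$ is a rational representation with finite image.
By duality the trace on $H^3_c$ lies in $p\Z$. The trace on $H^4_c$ is $p^2$, and $H^0_c=H^1_c=0$.
So $t_p$ is an integer congruent to $N_X(p)$ modulo $p$. Moreover $\lvert t_p\rvert\leq bp$ by \cite{WeilII}.

Let $G_0\subset\Gal(\overline\Q/\Q)$ be the kernel of the action on the reduction modulo $\ell$ of a stable lattice in $V(1)$. Put
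$$\Omega=\{g\in G_0,\ \tr(g\mid V(1))\neq b\}.$$
Suppose that the Frobenius at $p$ lies in $G_0$ and that $p\mid N_X(p)$.
Then $t_p/p$ is an integer of $[-b,b]$ congruent to $b$ modulo $\ell$, so it equals $b$.
Hence $p\nmid N_X(p)$ for every large $p$ whose Frobenius lies in $\Omega$.
The set $\Omega$ is open and stable under conjugation. By the Chebotarev theorem it suffices to show that it is not empty.

If $\Omega$ is empty, then $G_0$ acts unipotently on $V(1)$. So all eigenvalues of all elements of the Galois group on $V(1)$ are roots of unity.
By Lemma \ref{Lm_semicont}, the specialization map embeds $H^2_c(X_{\overline\F_{p_0}},\Q_\ell)$ in $V$, compatibly with the decomposition group at $p_0$.
The eigenvalues of Frobenius on this space are thus divisible by $p_0$.
So are those on $H^3_c$ and $H^4_c$, while $H^0_c$ and $H^1_c$ vanish.
We get $q_0\mid N_X(q_0)$, a contradiction.
\end{proof}

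\section{Stratification for singular varieties}\label{Sec_strat}

The idea is that the singularities and the boundary of $X$ contribute only terms of lower weight, for which the general stratification is already good enough.

\begin{proof}[Proof of Theorem \ref{Strat}]
The assertion about lines follows from Lemma \ref{Lm_linear}.

We may assume that $X$ is reduced, and we invert an integer $N$ which will be enlarged as needed.
Write $X=X^\circ\sqcup B$, where $X^\circ$ is open, affine and smooth over $\Z[1/N]$ with geometrically irreducible fibres of dimension $d$, and $B$ has fibres of dimension at most $d-1$.
Apply Theorem \ref{Th_KL} to $X^\circ$ and to $B$.
Take a common refinement of the two partitions whose pieces are smooth over $\Z[1/N]$ and of pure relative dimension.
Let $X_j$ be the closure of the union of the pieces of codimension at least $j$. After enlarging $N$, it has relative dimension at most $n-j$.

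Fix $k$ and $\psi$, and let $V$ be a connected component of the fibre over $k$ of a piece of codimension $m$.
It suffices to prove that, for $h\in V(k)$,
\begin{equation}\label{eq_goal}
\lvert S(k,\psi,h)\rvert\leq C\,q^{\max(d,\,d+m-1)/2}.
\end{equation}
The ranks are bounded by Theorem \ref{Th_KL}, so we only have to bound weights.

Let $K\in{}^pD^{\leq0}(\A^n_k)$ be mixed of weights $\leq w+n$, with cohomology sheaves lisse on $V$.
The support of $\HH^i(K)$ has dimension at most $-i$. Hence
\begin{equation}\label{eq_basic}
\HH^i(K)|_V=0\ \text{ for }i>m-n,\qquad\text{and $\HH^i(K)$ has weights }\leq w+n+i.
\end{equation}
This applies, with $w=d-1$, to the Fourier transform of the extension by zero of $\LL_\psi(f)[d-1]$ from $B_k$.
So the sum over $B(k)$ involves only weights $\leq d+m-1$, and it satisfies \eqref{eq_goal}.

Now let $\iota$ be the inclusion of $X^\circ_k$, and put $P=\iota_!\LL_\psi(f)[d]$ and $I=\iota_{!*}\LL_\psi(f)[d]$.
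The perverse sheaf $P$ has weights $\leq d$.
Its quotient of weight $d$ is geometrically semisimple (\cite[5.3.5, 5.3.8]{BBD}), and $P$ has no non-zero quotient supported outside $X^\circ$.
That quotient is therefore $I$.
Taking Fourier transforms, we obtain an exact sequence of perverse sheaves
$$0\longrightarrow Q'\longrightarrow Q=\FT_\psi(P)\longrightarrow Q_0=\FT_\psi(I)\longrightarrow0,$$
in which $Q'$ has weights $\leq d+n-1$.
By \eqref{eq_basic} with $w=d$, the sheaves $\HH^i(Q)|_V$ have the weights required for \eqref{eq_goal}, except perhaps when $m\geq1$ and $i=m-n$.

Consider this last case. The perverse sheaf $Q_0$ is geometrically simple, because $I$ is.
Since $\delta=0$, Proposition \ref{Lower} shows that $Q_0$ has full support, once $N$ is enlarged.
So $Q_0$ is the intermediate extension of a lisse sheaf on a dense open subset of $\A^n_k$.
As $m\geq 1$, the support of $\HH^{m-n}(Q_0)$ then has dimension less than $n-m$.
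On a dense open subset of $V$, the sheaf $\HH^{m-n}(Q)$ is thus a quotient of $\HH^{m-n}(Q')$, and has weights $\leq d+m-1$.
But $\HH^{m-n}(Q)$ is lisse and mixed on the smooth connected scheme $V$, so its weights are the same at every point (\cite[3.4]{WeilII}).
This proves \eqref{eq_goal}.

For the converse, let $X$ be closed with $X_{\CC}$ smooth. Suppose that the conclusion holds and that $\delta>0$.
Fix a large prime $p$, and let $k$ run over the extensions of $\F_p$, with $\psi=\psi_0\circ\tr_{k/\F_p}$.
By Theorem \ref{Main}\ref{it_div}, only $O(q^{n-1})$ of the sums are non-zero. So
$$\sum_{h\in k^n}\lvert S(k,\psi,h)\rvert^2\ll q^{n-1}q^{d}+\sum_{j=2}^nq^{n-j}q^{d+j-1}\ll q^{n+d-1}.$$
By Parseval's identity the left-hand side equals $q^nN_X(q)$, which is asymptotic to $q^{n+d}$. This is a contradiction.
\end{proof}

\section{Concluding remarks and explicit examples}\label{Sec_ex}

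\subsection{Hypersurfaces}
Let $X$ be given by a reduced equation $F=0$, with $X_{\CC}$ smooth and connected.
By Lemma \ref{Lm_linear}, the $A$-number of $(X,f)$ is non-zero at almost all primes if and only if
$$\det\begin{pmatrix}\Hess f+s\Hess F&\nabla F\\ {}^t\nabla F&0\end{pmatrix}\neq0\qquad\text{for some }(x,s)\in X(\CC)\times\CC.$$

\begin{ex}
Suppose $F\equiv x_1x_2\cdots x_n$ modulo $2$. The reduction at $2$ is singular, but $2$ is admissible and $N_X(2)=2^n-1$ is odd.
Corollary \ref{OnePrime} therefore applies to $X$ and to every $f$, whatever the dimension and the degree.
\end{ex}

\begin{ex}
Devin \cite{Devin} gives surfaces $y^2=ax^3+b(t)x^2+c(t)x+d(t)$ whose number of $\F_p$-points is divisible by $p$ for every odd $p$, so that the criterion of \cite{FK} says nothing about them.
By Proposition \ref{Prop_cylinder}, such a surface has non-zero $A$-number at almost all primes, for every $f$, as soon as it is smooth over $\CC$ and is not a cylinder.
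\end{ex}

\subsection{Polynomials with degenerate Hessian}
Take $X=\A^n$, so that every prime is admissible. Let $r$ be the generic rank of $\Hess f$ over $\CC$. Then $\delta=n-r$.
By Theorem \ref{Main}\ref{it_div}, every sum $\sum_{x\in\F_q^n}\psi(f(x)+h\cdot x)$ is divisible by $q^{n-r}$.
It follows that, when $r<n$, the number of solutions of $f(x)=a$ in $\F_q^n$ is divisible by $q^{n-r-1}$.
This holds for every prime power $q$, with no condition on the degree of $f$.

\begin{ex}
For $f=x_1x_3+x_2x_3^2$ the sum equals $q^2\psi(-h_1h_3)$ if $h_2=-h_1^2$, and is zero otherwise.
Here $\delta=1$, but $Z$ lies in no hyperplane. So Proposition \ref{Prop_cylinder} does not extend to dimension $3$.
\end{ex}

\subsection{Limits of the results}
The inequality in Theorem \ref{Main}\ref{it_ineq} can be strict. For $f=x^2$ on $\A^1$ one has $c=1$, while the $A$-number is $0$ in characteristic $2$.
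The smoothness of $X_{\CC}$ is needed in Theorem \ref{Main}\ref{it_div}. The affine cone over a smooth plane cubic, with $f=0$, has defect $1$, yet its number of $\F_p$-points is prime to $p$ at every prime of ordinary reduction.

Our methods do not extend Theorem \ref{Th_density} to higher dimension.
That question is closely related to the existence of infinitely many ordinary primes for motives of higher weight, which has only recently been proved for Ramanujan's $\Delta$ function \cite{WYZ}.
Theorem \ref{Main} shows that it does not have to be answered in order to decide whether an $A$-number vanishes.

\end{document}
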